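\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{Divergent Averages along Subsequences\\ of the Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buczolich and Mauldin proved that the sequence of squares is
$L^1$-universally bad. We prove the same for every subsequence
$\{n_k^2\}$ with $n_k=O(k^{2-\eps})$, without any assumption on its
distribution. In each aperiodic system there is one function $f\ge0$
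such that, for each of these subsequences,
$$\limsup_{K\to\infty}\frac1K\sum_{k=1}^K f(T^{n_k^2}x)=\infty$$
almost everywhere. The function can be taken in any Orlicz class which
is not contained in $L\log\log\log L/\log\log\log\log L$. The result
extends to higher powers and to complex weights.
\end{abstract}

\section{Introduction}

Bellow and Furstenberg asked whether the pointwise ergodic theorem
survives when an orbit is sampled at the squares. Bourgain \cite{B}
proved that the averages
$$\frac1N\sum_{n=1}^N f(T^{n^2}x)$$
converge almost everywhere if $f\in L^p$ with $p>1$. Buczolich and
Mauldin \cite{BM} showed that this fails for $p=1$. LaVictoire \cite{L}
extended their theorem to the $d$th powers and the primes, with $N$
restricted to any prescribed infinite set. Divergence in $L^1$ was later
obtained by Buczolich and Eisner \cite{BE} for polynomial weights
$e^{2\pi i\theta P(n)}$ with $\theta$ in a residual set, by Fragkos,
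Mousavi and Stokolosa \cite{FMS} for averages over short intervals, and
by Mousavi \cite{M} for the squares of the primes.

These results rest on knowing how the sequence is distributed in residue
classes. For instance, the general criterion of \cite{L} requires that
each class in a prescribed set is visited with at least a fixed
proportion of the expected frequency. An arbitrary subsequence of the
squares can miss such classes, and it need not have limiting frequencies
at all. We show that a lower bound for the number of its terms is
already enough for divergence.

We need some terminology. A \emph{system} $(X,\mu,T)$ is an invertible,
aperiodic, measure preserving transformation of a Lebesgue probability
space. A \emph{Young function} is a convex increasing function
$\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$, and $f\in L^\Phi$ means
$\int\Phi(|f|)\,d\mu<\infty$. We consider Young functions with
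\begin{equation}\label{Phi}
\liminf_{t\to\infty}\frac{\Phi(t)}{t\,\lambda(t)}=0,
\qquad\text{where}\quad
\lambda(t)=\frac{\log\log\log t}{\log\log\log\log t}.
\end{equation}
An integer $d\ge2$ is fixed throughout; the squares are the case $d=2$.
Our main result is the following.

\begin{theorem}\label{main}
Let $\Phi$ satisfy \eqref{Phi}. In every system there is a function
$0\le f\in L^\Phi$ with the following property. If $n_1<n_2<\cdots$ are
positive integers with $n_k=O(k^{2-\eps})$ for some $\eps>0$, then
$$\limsup_{K\to\infty}\frac1K\sum_{k=1}^K f(T^{n_k^d}x)=\infty
\qquad\text{for almost every }x.$$
\end{theorem}

The case $n_k=k$, $d=2$, $\Phi(t)=t$ gives the theorem of \cite{BM}.
Theorem \ref{main} says that the divergence remains if, of the first $N$
squares, we keep only about $N^{1/2+\eps}$, chosen in any way and even
with knowledge of $f$.

The exceptional null set has to depend on the subsequence. Indeed, apply
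Bourgain's theorem to the indicators of the sets $\{f\le C\}$. It shows
that for almost every $x$ the values $f(T^{n^d}x)$ become bounded after
a set of $n$ of arbitrarily small density is removed. This is also why
divergence along a subsequence does not follow by positivity from
divergence along the whole sequence.

We deduce Theorem \ref{main} from a statement about weights.

\begin{definition}
A \emph{weight of length $N$} is a function $w:\Z\to\mathbb C$ which is
supported in $[1,N]$ and satisfies $\sum_n w(n)=1$. We write
$\|w\|_1=\sum_n|w(n)|$, $\|w\|_\infty=\max_n|w(n)|$ and
$$A_wf(x)=\sum_n w(n)f(T^{n^d}x).$$
\end{definition}

\begin{theorem}\label{weights}
Consider either of the following two situations. In both, $w_N$ denotes
a weight of length $N$, given for all large $N\in\cS$.
\begin{itemize}
\item[(a)] $\cS=\{2^{2^j}:j\in\N\}$ and $\Phi$ satisfies \eqref{Phi}.
Call $\{w_N\}$ admissible if $\|w_N\|_1=O(1)$ and
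$\|w_N\|_\infty=O(N^{-1/2-\eps})$ for some $\eps>0$.
\item[(b)] $\cS\subset\N$ is an arbitrary infinite set and $\Phi(t)=t$.
Call $\{w_N\}$ admissible if $\|w_N\|_\infty=O(1/N)$.
\end{itemize}
Then in every system there is a function $0\le f\in L^\Phi$ such that,
for every admissible $\{w_N\}$,
$$\limsup_{N\in\cS,\ N\to\infty}|A_{w_N}f(x)|=\infty
\qquad\text{for almost every }x.$$
\end{theorem}

With uniform weights, part (b) gives LaVictoire's theorem for $d$th
powers. It also covers subsequences which are dense only at a sparse set
of scales.

\begin{corollary}\label{cor}
Let $\{c_n\}$ be a bounded complex sequence such that
$\frac1N\sum_{n\le N}c_n$ does not tend to $0$. In every system there is
an $f\in L^1$ for which $\frac1N\sum_{n\le N}c_nf(T^{n^d}x)$ is
unbounded in $N$ for almost every $x$. In particular, if $\{n_k\}$ has
positive upper density, then $\{n_k^d\}$ is $L^1$-universally bad.
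\end{corollary}

We leave two questions open. We do not know whether \emph{every}
subsequence of the squares is $L^1$-universally bad; Remark \ref{limit}
explains why our method stops at the exponent $2$. Nor do we know
whether \eqref{Phi} is the best possible condition.

Three ideas in the proof come from Buczolich and Mauldin \cite{BM}; see
also the account in \cite{L}. One thickens the set of power residues to
a modulus with many prime factors, puts a copy of an earlier example on
the thickened set, and lets mass from outside ``leak'' onto it. We
arrange these steps in a different recursion, which is short enough for
all the parameters to be followed. It uses neither periodic
rearrangements nor the theorems on Poisson spacing of residues. To reach
arbitrary weights we choose the primes at random and apply a high moment
form of the large sieve. Related high moment inequalities appear in the
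work of Elliott \cite{E} and of Green and Sawhney \cite{GS}.

Section \ref{nt} contains the facts about power residues, collected in
Lemma \ref{residues}. Section \ref{sieve} contains the sieve inequality,
Lemma \ref{largesieve}. The construction is in Section \ref{families}:
one leakage step is described in Section \ref{onestep}, it is iterated
in Section \ref{iteration}, and the outcome is compared with weighted
averages in Section \ref{comparison}. In Section \ref{proofs} we choose
the primes and the lengths and prove the results stated above. A reader
who wants to see the mechanism first may read the statement of Lemma
\ref{residues} and go on to Section \ref{onestep}.

We write $\Z_q=\Z/q\Z$ and identify functions on $\Z_q$ with
$q$-periodic functions on $\Z$. On $\Z_q$, the symbols $\PP$, $\E$ and
$\|\cdot\|_2$ refer to the uniform probability measure, and $A_w$ refers
to the shift $x\mapsto x+1$. The letter $m$ always denotes an integer
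which is sufficiently large in terms of $d$.

\section{Number Theory/Power residues}\label{nt}

Let $p\equiv1\pmod d$ be a prime and suppose $p\nmid h$. We use the
classical bounds for Gauss and Jacobi sums (see \cite[Chapter 8]{IR}):
\begin{equation}\label{gauss}
\Big|\sum_{n\in\Z_p}e^{2\pi ihn^d/p}\Big|\le(d-1)\sqrt p,
\qquad
\Big|\sum_{x\ne0,-h}\chi(x)\chi'(x+h)\Big|\le\sqrt p.
\end{equation}
Here $\chi$ and $\chi'$ are multiplicative characters modulo $p$, not
both principal.

\begin{definition}
A \emph{$\kappa$-modulus} is a product $q$ of $\kappa$ distinct primes,
each larger than $\kappa^3$ and congruent to $1$ modulo $d$. For a
function $\phi$ on $\Z_q$ put
$$\nu\phi(x)=\frac1q\sum_{n\in\Z_q}\phi(x+n^d).$$
\end{definition}

\begin{lemma}\label{residues}
Let $q$ be a $\kappa$-modulus with $\kappa\ge m$. Then
\begin{equation}\label{gap}
\|\nu\phi\|_2\le\tfrac14\|\phi\|_2\qquad\text{whenever }\E\phi=0.
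\end{equation}
Moreover, there are $B\subset\Z_q$ and $g:\Z_q\to[0,\infty)$ such that
\begin{equation}\label{Bg}
\frac1{2m}\le\PP(B)\le\frac1m,\qquad \nu g\ge\one_B,\qquad
\E g\le\Big(1+\frac4m\Big)\PP(B),
\end{equation}
and
\begin{equation}\label{slow}
\PP\{x:\one_B(x+1)\ne\one_B(x)\text{ or }g(x+1)\ne g(x)\}
\le4\cdot2^{-\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
The additive characters of $\Z_q$ are eigenfunctions of $\nu$. By the
Chinese remainder theorem and \eqref{gauss}, the eigenvalue of a
nontrivial character has modulus at most $(d-1)\kappa^{-3/2}\le1/4$.
This proves \eqref{gap}.

Let $\Lambda\subset\Z_q$ be the set of $d$th powers of units. Each
element of $\Lambda$ has exactly $d^\kappa$ roots of order $d$, and
$\PP(\Lambda)=d^{-\kappa}\prod_{p|q}(1-1/p)$. Hence
\begin{equation}\label{sizeLambda}
(1-1/m)\,d^{-\kappa}\le\PP(\Lambda)\le d^{-\kappa}.
\end{equation}
Put $\ell=\lfloor d^\kappa/m\rfloor$, $\eta=\ell d^{-\kappa}$ and
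$I=\{0,\dots,\ell-1\}\subset\Z_q$, and define
$$B=I-\Lambda,\qquad g=q\,d^{-\kappa}\one_I.$$
Then $\E g=\eta$ and $1/m-2^{-m}\le\eta\le1/m$. If $x\in B$, then
$x+n^d\in I$ for at least $d^\kappa$ residues $n$, so $\nu g(x)\ge1$.
The set $B$ is a union of $\#\Lambda$ intervals. Thus the set in
\eqref{slow} has at most $2\#\Lambda+2\le4\#\Lambda$ elements, and
\eqref{slow} follows.

It remains to estimate $\PP(B)$. Clearly $\PP(B)\le\eta$. For $p|q$,
consider the proportion of $x\in\Z_p$ for which both $x$ and $x+h$ are
nonzero $d$th powers. It is always at most $1/d$. If $p\nmid h$, an
expansion in the characters of order dividing $d$ and \eqref{gauss} show
that it is at most $d^{-2}(1+d^2p^{-1/2})$. Consequently
$$\PP(\Lambda\cap(\Lambda-h))\le d^{-2\kappa}(1+d^2\kappa^{-3/2})^\kappa
\prod_{p|q}\big(1+(d-1)\one_{p|h}\big).$$
Expand the product and sum over $h$. At most $\ell/t$ of the integers in
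$[1,\ell]$ are divisible by a given $t$, so
$$\sum_{h=1}^{\ell}\PP(\Lambda\cap(\Lambda-h))
\le\ell d^{-2\kappa}(1+d^2\kappa^{-3/2})^\kappa(1+d\kappa^{-3})^\kappa
\le2\ell d^{-2\kappa}.$$
Bonferroni's inequality for the sets $j-\Lambda$, $j\in I$, and
\eqref{sizeLambda} now give
$$\PP(B)\ge\eta(1-1/m)-2\eta^2\ge\eta(1-3/m).$$
For large $m$ this yields the remaining parts of \eqref{Bg}.
\end{proof}

\section{Weights in residue classes}\label{sieve}

For a weight $w$ and $q\in\N$ we measure the distance from uniform
distribution modulo $q$ by
$$\Delta(w,q)=\sum_{a\in\Z_q}\Big|\sum_{n\equiv a\ (q)}w(n)-\frac1q\Big|.$$
Note that $\Delta(w,1)=0$. The next lemma bounds the increase of
$\Delta$ when $q$ is multiplied by a random prime.

\begin{lemma}\label{largesieve}
Let $w$ be a weight of length $N$ and let $q,r\in\N$. Let $\cP$ be a
nonempty set of primes which are at most $z$ and do not divide $q$. If
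$qz^{2r}\le N$, then
$$\frac1{\#\cP}\sum_{p\in\cP}\Delta(w,qp)\le\Delta(w,q)+
\|w\|_1\,\big(5N\|w\|_\infty\big)^{1/(2r)}
\Big(\frac{12r}{\#\cP}\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Fix $p\in\cP$ and identify $\Z_{qp}$ with $\Z_q\times\Z_p$. Let $W(a,b)$
be the sum of $w$ over the class $(a,b)$, and put $W(a)=\sum_bW(a,b)$.
By the triangle inequality,
$$\Delta(w,qp)\le\Delta(w,q)+\delta_p,\qquad
\delta_p=\sum_{a,b}\big|W(a,b)-W(a)/p\big|.$$
Choose complex numbers $s(a,b)$ of modulus one such that
$\delta_p=\sum_{a,b}s(a,b)(W(a,b)-W(a)/p)$, and set
$$h_p(a,b)=s(a,b)-\frac1p\sum_{b'\in\Z_p}s(a,b').$$
Then $|h_p|\le2$, the mean of $h_p(a,\cdot)$ is zero for every $a$, and
$\delta_p=\sum_nw(n)h_p(n)$. Put $H=\sum_{p\in\cP}h_p$. H\"older's
inequality and $\|w\|_1\ge1$ give
\begin{equation}\label{holder}
\sum_{p\in\cP}\delta_p\le\sum_n|w(n)||H(n)|
\le\|w\|_1\Big(\|w\|_\infty\sum_{n=1}^N|H(n)|^{2r}\Big)^{1/(2r)}.
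\end{equation}

Expand $|H|^{2r}=H^r\overline H{}^{\,r}$ as a sum of products indexed by
$\cP^{2r}$. Each product is bounded by $4^r$ and has a period which is
at most $qz^{2r}\le N$. By the Chinese remainder theorem its mean is
zero if some prime occurs exactly once. The remaining tuples involve at
most $r$ distinct primes. If $r\le\#\cP$, their number is at most
$\binom{\#\cP}{r}r^{2r}\le(er\#\cP)^r$. If $r>\#\cP$, this bound exceeds
the number of all tuples. Hence the mean of $|H|^{2r}$ over a full
period is at most $(12r\#\cP)^r$.

To pass to $[1,N]$ we use the Fej\'er kernel
$$\varphi(x)=\Big(\frac{\sin(\pi x/2N)}{\pi x/2N}\Big)^2.$$
It is at least $4/\pi^2$ on $[1,N]$, and its Fourier transform is
$2N\max(0,1-2N|\xi|)$. By Poisson summation,
$\sum_{n\in\Z}\varphi(n)G(n)$ equals $2N$ times the mean of $G$ whenever
$G$ has a period at most $N$. Applying this to each product separately,
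we obtain
$$\sum_{n=1}^N|H(n)|^{2r}\le\frac{\pi^2}4\sum_{n\in\Z}\varphi(n)|H(n)|^{2r}
\le5N(12r\#\cP)^r.$$
Insert this in \eqref{holder} and divide by $\#\cP$.
\end{proof}

\section{Families and leakage}\label{families}

Define
$$L_0=0,\qquad L_{i+1}=m^2(L_i+1),\qquad L=L_m,$$
so that $m^{2m}\le L\le2m^{2m}$. In this section $q_1,\dots,q_L$ are
pairwise coprime, and $q_v$ is a $\kappa_v$-modulus with $\kappa_v\ge m$.
Put $Q_0=1$ and $Q_k=q_1\cdots q_k$. We identify $x\in\Z_{Q_L}$ with
$(x_1,\dots,x_L)\in\prod_v\Z_{q_v}$. The coordinates are independent.

Let $B_v$ and $g_v$ be given by Lemma \ref{residues} for $q_v$, and let
$\nu_v$ be the operator $\nu$ acting in the $v$th coordinate. Put
$$V_k=\nu_1\cdots\nu_k\quad(0\le k\le L),\qquad
F^*=\max_{0\le k\le L}V_kF,$$
where $V_0$ is the identity. The operator $V_k$ models an average which
is long compared with $Q_k$, but too short to notice any variation in
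$\one_{B_v}$ or $g_v$ for $v>k$.

Since $V_k$ averages over independent shifts of the coordinates, we have
$V_k(\phi\phi')=V_k\phi\cdot V_k\phi'$ whenever $\phi$ and $\phi'$ depend
on disjoint sets of coordinates. If $\phi$ depends only on the
coordinates with indices in $(a,b]$, then $V_k\phi=\phi$ for $k\le a$,
and $V_k\phi=V_b\phi$ for $k\ge b$.

\begin{definition}
Let $0\le a\le b\le L$. A \emph{family on $(a,b]$} is a pair $(F,U)$ of
nonnegative functions of $x_{a+1},\dots,x_b$ such that
\begin{itemize}
\item[(i)] $F$ is a polynomial in the functions $\one_{B_v}$ and $g_v$,
$a<v\le b$;
\item[(ii)] $U\le V_bF$, $\ \E U=1$ and $\E U^2\le3$.
\end{itemize}
We write $\theta(F)=\E e^{-F^*/3}$. The pair $(1,1)$ is a family on the
empty interval $(a,a]$.
\end{definition}

Our aim is to make $\theta(F)$ small while $\E F$ stays bounded. The
function $U$ records mass which is still present in all later averages.

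\subsection{One leakage step}\label{onestep}

\begin{lemma}\label{join}
Let $a<v\le b$. Let $(F_1,U_1)$ be a family on $(a,v-1]$ and $(F_2,U_2)$
a family on $(v,b]$, and put $\gamma=\PP(B_v)$. Then there is a family
$(F,U)$ on $(a,b]$ with
\begin{align}
\E F&\le(1-\gamma)\,\E F_1+\gamma\,(1+4/m)\,\E F_2,\label{mass}\\
\theta(F)&\le(1-\gamma)\,\theta(F_1)+\tfrac{11}{12}\,\gamma\,\theta(F_2).
\label{gain}
\end{align}
\end{lemma}

\begin{proof}
Write $B=B_v$, $g=g_v$ and $\beta=\nu_v(1-\one_B)$. These depend only on
$x_v$. Define
$$F=(1-\one_B)F_1+gF_2,\qquad U=\beta U_1+\one_BU_2.$$
Property (i) is clear, and \eqref{mass} follows from independence and
\eqref{Bg}.

We have $0\le\beta\le1$ and $\E\beta=1-\gamma$. By \eqref{gap},
$\|\beta-(1-\gamma)\|_2\le\sqrt\gamma/4$. Since $\gamma\le1/4$, it
follows that
\begin{equation}\label{beta}
\E\beta^2\le(1-\gamma)^2+\frac\gamma{16},\qquad
\E(\one_B\beta)\ge\gamma(1-\gamma)-\frac\gamma4\ge\frac\gamma2.
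\end{equation}
Hence $\E U=1$ and
$$\E U^2\le3\Big((1-\gamma)^2+\frac\gamma{16}\Big)+2\gamma+3\gamma
=3-\gamma\Big(\frac{13}{16}-3\gamma\Big)\le3.$$

For $k<v$ we have $V_kF\ge(1-\one_B)V_kF_1$. For $k\ge v$, the
inequality $\nu_vg\ge\one_B$ gives
$$V_kF=\beta\,V_{v-1}F_1+(\nu_vg)\,V_kF_2\ge\beta U_1+\one_BV_kF_2.$$
Taking $k=b$ we get $V_bF\ge U$, which completes (ii). The maximum
defining $F_1^*$ is attained at some $k<v$, and the one defining $F_2^*$
is attained at some $k\ge v$. Therefore
\begin{equation}\label{leak}
F^*\ge F_1^*\ \text{ off }B,\qquad F^*\ge F_2^*+\beta U_1\ \text{ on }B.
\end{equation}
The term $\beta U_1$ is the mass which has leaked onto $B$. By
\eqref{leak} and independence,
$$\theta(F)\le(1-\gamma)\theta(F_1)
+\theta(F_2)\,\E\big(\one_Be^{-\beta U_1/3}\big).$$
Finally, use $e^{-t}\le1-t+t^2/2$ for $t\ge0$, property (ii) of $U_1$,
and \eqref{beta}:
$$\E\big(\one_Be^{-\beta U_1/3}\big)
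\le\E\Big(\one_B\Big(1-\frac\beta3+\frac{\beta^2}6\Big)\Big)
\le\gamma-\frac16\E(\one_B\beta)\le\frac{11}{12}\gamma.$$
This proves \eqref{gain}.
\end{proof}

\subsection{Iterating the leakage}\label{iteration}

\begin{lemma}\label{model}
There is a family $(F,U)$ on $(0,L]$ with
$$\E F\le e^4\qquad\text{and}\qquad\PP\{F^*\le m/10\}\le2e^{-m/20}.$$
\end{lemma}

\begin{proof}
Put $\theta_0=1$ and $\theta_{i+1}=\frac{11}{12}\theta_i+e^{-m/2}$. We
show by induction on $i\le m$ that every interval $(a,a+L_i]$ with
$0\le a\le L-L_i$ carries a family with
\begin{equation}\label{induction}
\E F\le(1+4/m)^i,\qquad\theta(F)\le\theta_i.
\end{equation}
For $i=0$ take $(1,1)$.

Assume the claim for some $i<m$. Split $(a,a+L_{i+1}]$ into $m^2$
consecutive blocks of length $L_i+1$. Start with the family $(1,1)$ on
$(a,a]$ and add the blocks from left to right by means of Lemma
\ref{join}. At each step $(F_1,U_1)$ is the family built so far, $v$ is
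the first index of the new block, and $(F_2,U_2)$ is a family satisfying
\eqref{induction} on the rest of that block. Let $G_s$ be the first
component of the family obtained after $s$ steps. We always have
$\gamma\ge1/(2m)$, so \eqref{mass}, \eqref{gain} and induction on $s$
give
$$\E G_s\le(1+4/m)^{i+1},\qquad
\theta(G_s)\le\frac{11}{12}\theta_i+\Big(1-\frac1{2m}\Big)^s.$$
With $s=m^2$ this is \eqref{induction} for $i+1$.

For $i=m$ we obtain $\E F\le e^4$ and
$$\theta(F)\le(11/12)^m+12e^{-m/2}\le2e^{-m/12}.$$
By Markov's inequality,
$\PP\{F^*\le m/10\}\le e^{m/30}\theta(F)\le2e^{-m/20}$.
\end{proof}

\subsection{Comparison with weighted averages}\label{comparison}

\begin{lemma}\label{transfer}
Let $F$ be the function of Lemma \ref{model}. Suppose that
\begin{equation}\label{scales}
2^L\le N_0<N_1<\dots<N_L,\qquad
2^{\kappa_v}\ge N_{v-1}^{d+1}\quad(1\le v\le L).
\end{equation}
If $w_{N_k}$ is any weight of length $N_k$ for $k=0,\dots,L$, then
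$$\PP\Big\{\max_{0\le k\le L}|A_{w_{N_k}}F|<\frac m{20}\Big\}
\le3e^{-m/20}+\sum_{k=1}^L\Delta(w_{N_k},Q_k).$$
\end{lemma}

\begin{proof}
Let $D$ be the set of $x$ such that, for some $v$, one of $\one_{B_v}$
and $g_v$ is not constant on $\{x,x+1,\dots,x+N_{v-1}^d\}$. By
\eqref{slow} and \eqref{scales},
$$\PP(D)\le\sum_{v=1}^L4N_{v-1}^d2^{-\kappa_v}\le4L2^{-L}\le e^{-m}.$$
For $0\le k\le L$ put
$$F_k(x,n)=F(x_1+n^d,\dots,x_k+n^d,x_{k+1},\dots,x_L).$$
This depends on $n$ only modulo $Q_k$. Its mean over $n\in\Z_{Q_k}$ is
$V_kF(x)$, by the Chinese remainder theorem. For fixed $n$ its mean over
$x$ is $\E F\le e^4$.

If $x\notin D$ and $1\le n\le N_k$, then $F(x+n^d)=F_k(x,n)$. This
follows from property (i) of a family, because $n^d\le N_{v-1}^d$ for all
$v>k$. Grouping the $n$ into classes modulo $Q_k$, we get
$$\E\big(\one_{D^c}\,|A_{w_{N_k}}F-V_kF|\big)\le e^4\Delta(w_{N_k},Q_k).$$
We may assume $m/20\ge e^4$. By Markov's inequality, the set of
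$x\notin D$ with $|A_{w_{N_k}}F(x)-V_kF(x)|>m/20$ then has measure at
most $\Delta(w_{N_k},Q_k)$. This bound is zero for $k=0$. Sum over $k$
and apply Lemma \ref{model}.
\end{proof}

\section{Proof of the Main Results}\label{proofs}

We first prove a finite version of Theorem \ref{weights}. The function
in it does not depend on the weights.

\begin{theorem}\label{finite}
Fix a system and one of the situations (a), (b) of Theorem
\ref{weights}. For every large $m$ there are a finite set
$\cS_m\subset\cS\cap[m,\infty)$ and a bounded function $f_m\ge0$ with
$\int f_m\,d\mu\le e^4$, such that the following holds. If $\{w_N\}$ is
admissible, then for all sufficiently large $m$
\begin{equation}\label{finitebound}
\mu\Big\{\max_{N\in\cS_m}|A_{w_N}f_m|<\frac m{20}\Big\}\le4e^{-m/20}.
\end{equation}
In situation (a) we also have $f_m\le H_m:=\exp\exp(m^{3m})$.
\end{theorem}

\begin{proof}
Below we specify lengths $N_0<\dots<N_L$ in $\cS$ with $N_0\ge2^L$, and
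numbers $P_1,\dots,P_L$. Given these, we put
$$\cS_m=\{N_0,\dots,N_L\},\qquad
\kappa_v=\Big\lceil\frac{(d+1)\log N_{v-1}}{\log2}\Big\rceil,\qquad
\Omega_k=\kappa_1+\dots+\kappa_k.$$
Then \eqref{scales} holds and $\kappa_v\ge m$. For $v=1,\dots,L$ in turn
we draw $\kappa_v$ primes, one at a time, and let $q_v$ be their product.
Each prime is drawn uniformly from those $p\in(P_v,2P_v]$ with
$p\equiv1\pmod d$ which have not been drawn before. We denote the
expectation over these choices by $\E_{\mathbf q}$.

All $o(1)$ terms refer to $m\to\infty$ and are uniform in $k$ and $v$.
In both situations $P_v\ge2^L$, and only $P_v^{o(1)}$ primes are drawn
from $(P_v,2P_v]$ altogether. Hence $q_v$ is a $\kappa_v$-modulus. By the
prime number theorem for progressions, each draw is made from
$P_v^{1-o(1)}$ primes. We claim that for admissible weights and large $m$
\begin{equation}\label{equi}
\sum_{k=1}^L\E_{\mathbf q}\,\Delta(w_{N_k},Q_k)\le e^{-m}.
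\end{equation}

\emph{The parameters in situation (a).}
Let $b$ be the power of $2$ in $[L^3,2L^3)$, and put
$$P_1=\dots=P_L=P=2^{L^2},\qquad N_k=2^{b^{k+1}}\in\cS.$$
Then $\kappa_v=(d+1)b^v$ and $\Omega_k\le2(d+1)b^k$. Write
$N_k=(2P)^{u_k}$, so that $u_k=b^{k+1}/(L^2+1)$. We have
$$\Omega_k=O(u_k/L),\qquad u_k\le b^{L+1}=2^{O(L\log L)}=P^{o(1)}.$$
Fix $k\ge1$ and let $r=\lfloor(u_k-\Omega_k)/2\rfloor$. Then
$2r=(1-o(1))u_k$, and hence
$$r=P^{o(1)},\qquad N_k^{1/(2r)}=P^{1+o(1)}.$$
If $q$ is a product of at most $\Omega_k$ of our primes, then
$q(2P)^{2r}\le N_k$. So Lemma \ref{largesieve} applies to $w_{N_k}$ at
each of the first $\Omega_k$ draws, conditionally on the earlier draws.
We may assume $\eps<1/2$ in the definition of admissibility. Each draw
increases the expected value of $\Delta(w_{N_k},\cdot)$ by at most
$$O(1)\cdot N_k^{(1/2-\eps)/(2r)}\cdot P^{-1/2+o(1)}=P^{-\eps+o(1)}.$$
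We start from $\Delta(w_{N_k},1)=0$. The left side of \eqref{equi} is
therefore at most $L\Omega_LP^{-\eps+o(1)}=P^{-\eps+o(1)}$, and
\eqref{equi} follows.

\emph{The parameters in situation (b).}
Take $N_0\in\cS$ with $N_0\ge2^L$. Given $N_{v-1}$, put $P_v=N_{v-1}$ and
choose $N_v\in\cS$ with $N_v\ge(2P_v)^{\Omega_v+2}$. The intervals
$(P_v,2P_v]$ are disjoint and $\kappa_v=O(\log P_v)$. For $v\le k$,
Lemma \ref{largesieve} applies to $w_{N_k}$ with $r=1$ and $z=2P_v$
whenever a factor of $q_v$ is drawn. Both $\|w_N\|_1$ and
$N\|w_N\|_\infty$ are bounded, so the factors of $q_v$ together increase
the expected value of $\Delta(w_{N_k},\cdot)$ by at most
$P_v^{-1/2+o(1)}$. The left side of \eqref{equi} is thus at most
$L^22^{-L/3}$ for large $m$, and \eqref{equi} holds again.

\emph{Putting all the choices into one function.}
The drawing has finitely many outcomes, all equally likely. Let
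$F^{(0)},\dots,F^{(J-1)}$ be the corresponding periodic functions from
Lemma \ref{model}, and let $M\ge e^mN_L^d$ be a common period. By
Rokhlin's lemma there is a set $Z\subset X$ such that the sets $T^iZ$,
$0\le i<JM$, are disjoint and their union has measure at least
$1-e^{-m}$. Define
$$f_m=F^{(j)}(i)\quad\text{on }T^iZ,\qquad jM\le i<(j+1)M,\quad 0\le j<J,$$
and put $f_m=0$ off the tower. Then $\int f_m\,d\mu\le e^4$.

If $jM\le i<(j+1)M-N_L^d$ and $N\in\cS_m$, then $A_{w_N}f_m$ equals
$A_{w_N}F^{(j)}(i)$ on $T^iZ$. The other levels, together with the
complement of the tower, have measure at most $2e^{-m}$. Average Lemma
\ref{transfer} over $j$ and use \eqref{equi}. The measure in
\eqref{finitebound} is then at most
$3e^{-m/20}+3e^{-m}\le4e^{-m/20}$.

In situation (a) we have $Q_L\le N_L$ for every outcome. A nonnegative
function on $\Z_{Q_L}$ is at most $Q_L$ times its mean, so
$f_m\le e^4N_L$. Since $\log\log(e^4N_L)=O(L\log L)$ and $L\le2m^{2m}$,
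we get $f_m\le H_m$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
In situation (a) put $\psi(t)=\Phi(t)/t$, which is nondecreasing. The
function $\lambda$ is eventually increasing and $\lambda(H_m)\le3m$. If
$H_m\le t<H_{m+1}$, it follows that
$\psi(H_m)/m\le6\psi(t)/\lambda(t)$. So \eqref{Phi} implies
\begin{equation}\label{liminf}
\liminf_{m\to\infty}\psi(H_m)/m=0.
\end{equation}

We choose integers $m_1<m_2<\cdots$ and numbers $c_j>0$ recursively.
Given those with index less than $j$, put
$$a_j=j\Big(1+\sum_{i<j}c_i\|f_{m_i}\|_\infty\Big).$$
Then take $m_j$ so large that $c_j=20a_j/m_j$ satisfies
\begin{equation}\label{cj}
c_j\Big(1+\sum_{i<j}\#\cS_{m_i}\Big)\le2^{-j}.
\end{equation}
In situation (a) we also require $c_j\psi(H_{m_j})\le2^{-j}$, which is
possible by \eqref{liminf}. Set
$$f=\sum_{j=1}^\infty c_jf_{m_j}.$$
By \eqref{cj}, $f\in L^1$. In situation (a), convexity and $2^jc_j\le1$
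give
$$\Phi(f)\le\sum_j2^{-j}\Phi(2^jc_jf_{m_j})
\le\sum_jc_j\psi(H_{m_j})f_{m_j}\le\sum_j2^{-j}f_{m_j}.$$
Thus $f\in L^\Phi$ in both situations.

Now let $\{w_N\}$ be admissible, with $\|w_N\|_1\le C$. For each $j$
write $f=f_j^-+c_jf_{m_j}+f_j^+$, where $f_j^-$ and $f_j^+$ collect the
terms with index less than $j$ and greater than $j$. The definition of
$a_j$ gives $|A_{w_N}f_j^-|\le Ca_j/j$. By \eqref{cj},
$$\int\max_{N\in\cS_{m_j}}|A_{w_N}f_j^+|\,d\mu
\le Ce^4\,\#\cS_{m_j}\sum_{i>j}c_i\le Ce^42^{-j},$$
so this maximum tends to $0$ almost everywhere. By \eqref{finitebound}
and the Borel--Cantelli lemma, for almost every $x$ and all large $j$
there is an $N\in\cS_{m_j}$ with $c_j|A_{w_N}f_{m_j}(x)|\ge a_j$. For
this $N$ and large $j$,
$$|A_{w_N}f(x)|\ge a_j(1-C/j)-1.$$
Since $a_j\ge j$ and $N\ge m_j$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f$ from Theorem \ref{weights}(a). Suppose that $n_k=O(k^{2-\eps})$,
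and let $K(N)$ be the number of $k$ with $n_k\le N$. Then
$K(N)\ge cN^{1/(2-\eps)}$ for some $c>0$ and all large $N$. Let $w_N$
equal $1/K(N)$ at $n_1,\dots,n_{K(N)}$ and $0$ elsewhere. These weights
are admissible because $1/(2-\eps)>1/2$, and $A_{w_N}f$ is the average in
Theorem \ref{main} with $K=K(N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For some $\delta>0$ the set $\cS=\{N:|\sum_{n\le N}c_n|\ge\delta N\}$ is
infinite. Apply Theorem \ref{weights}(b) to the weights
$w_N(n)=c_n/\sum_{i\le N}c_i$, $1\le n\le N$. For the last assertion, let
$c_n$ be the indicator of the subsequence.
\end{proof}

\begin{remark}\label{limit}
In situation (a) the bound for $\|w_N\|_\infty$ was used only to prove
\eqref{equi}. Since $Q_k\le N_k^{O(1/L)}$, it can be replaced by the
assumption that $\Delta(w_N,q)\le N^{-\eps}$ for all $q\le N^\eps$ and
all large $N\in\cS$. So the same $f$ also works for sparser subsequences
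which are well distributed in this sense.

Without such an assumption, \eqref{equi} can fail when $\|w_N\|_\infty$
is of order $N^{-1/2}$. The uniform weight on the squares in $[1,N]$
misses about half of the classes modulo every odd prime, so no choice of
primes helps. This is an obstruction to the method only. The
corresponding sequence $\{k^4\}$ is bad, by Theorem \ref{main} with
$d=4$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{B} J. Bourgain, Pointwise ergodic theorems for arithmetic sets,
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{69} (1989), 5--45.

\bibitem{BE} Z. Buczolich and T. Eisner, Divergence of weighted square
averages in $L^1$, arXiv:1907.11060.

\bibitem{BM} Z. Buczolich and R. D. Mauldin, Divergent square averages,
\emph{Ann. of Math.} \textbf{171} (2010), 1479--1530;
arXiv:math/0504067.

\bibitem{E} P. D. T. A. Elliott, High-power analogues of the
Tur\'an--Kubilius inequality, and an application to number theory,
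\emph{Canad. J. Math.} \textbf{32} (1980), 893--907.

\bibitem{FMS} A. Fragkos, H. Mousavi and A. Stokolosa, Polynomial ergodic
averages along short intervals, arXiv:2608.24831.

\bibitem{GS} B. Green and M. Sawhney, New bounds for the
Furstenberg--S\'ark\"ozy theorem, arXiv:2411.17448.

\bibitem{IR} K. Ireland and M. Rosen, \emph{A Classical Introduction to
Modern Number Theory}, 2nd ed., Springer, New York, 1990.

\bibitem{L} P. LaVictoire, Universally $L^1$-bad arithmetic sequences,
\emph{J. Anal. Math.} \textbf{113} (2011), 241--263; arXiv:0905.3865.

\bibitem{M} H. Mousavi, On the distribution of prime squares and its
applications, arXiv:2611.00485.

\end{thebibliography}
\end{document}
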